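# Optimal temperature readout in nonequilibrium quantum thermometry without calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum thermometer that is read before it thermalizes responds both to the temperature of the sample and to the way it is coupled to the sample. Precision limits for such thermometers usually take the coupling as known. The direct readout scheme of Xie and Liu avoids this, but its error functions are one-sided and contain the temperature to be measured. We develop a readout that assumes only a known probe Hamiltonian and a contact that leaves the probe's Gibbs state invariant. It has three components. (i) Two-sided error functions, built from measured probabilities alone, give an iteration that converges geometrically to the true temperature at any contact time. (ii) For finite data, an explicit confidence interval holds under arbitrary drift of the coupling and under any stopping rule. (iii) We determine the ultimate precision of this task. For any finite-dimensional probe and any generic contact, a variational formula gives a limit that no adaptive or entangled protocol can surpass. We construct a protocol that approaches this limit without prior knowledge of the temperature or the dynamics. For time-translation-covariant contacts and nondegenerate probes, preparing and measuring energy levels is already optimal. For the Markovian qubit thermometer we find the limit in closed form, and show that the transient and coherence advantages disappear when the relaxation and dephasing rates are unknown.

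## I. Introduction

Thermometry at the quantum scale is needed both to test thermodynamics in small systems and to operate cold quantum devices [1]. The usual method brings a small probe into contact with the sample and then measures the probe. If the probe thermalizes, its state depends only on its Hamiltonian and the temperature, and an energy measurement is optimal [2]. Thermalization can be slow, however, which motivates reading the probe at a finite time.

Much is known about this nonequilibrium regime when the dynamics is calibrated, that is, known as a function of temperature. Transient states can then carry more quantum Fisher information (QFI) than the thermal state [3–5], and Sekatski and Perarnau-Llobet have found the best precision per unit time for Markovian samples [6]. Global and Bayesian methods dispense with a good initial guess of the temperature, but still rely on a model for the likelihood [7,8]. In practice the coupling of a probe to a new sample may be known no better than the temperature.

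Xie and Liu [9] recently addressed the readout problem without a dynamical model. They assign a maximum-entropy reference temperature to the probe and shift it by a lower bound on its deviation from the true value. Three difficulties remain. The bounds contain the true temperature, and the iteration proposed to remove it need not converge (Sec. III C). There is no upper bound on the error that can be evaluated from data. Finally, it is not known how precise any readout can be when the dynamics is unknown.

Several earlier results bear on these questions. Detailed balance and fluctuation relations give the temperature independently of the coupling strength, as in sideband thermometry [10–12], but they do not identify the best use of the probe. Quantum estimation with nuisance parameters is well developed for states [13,14], and Gross and Caves treated one function of many process parameters by norm duality [15]. For specified channel families there are optimization programs at a fixed number of uses [16] and a matrix-free bound that has been applied to the qubit thermometer [17]. The asymptotic limit for noisy channels is known when a single parameter is unknown [18–20]. The closest antecedent of our main result is classical. Kessler, Schick and Wefelmeyer found the efficient estimator for a parameter of the stationary law of an otherwise unknown Markov chain [21]. There the chain is observed passively, whereas a thermometer can be prepared, entangled and controlled.

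In this work, we resolve all three difficulties. (i) We obtain upper and lower error functions that do not contain the true temperature, together with a convergent correction of the reference temperature. (ii) We turn them into a confidence interval for finite data. (iii) We determine the smallest asymptotic mean squared error allowed by quantum mechanics when the contact is unknown, and we give a protocol that approaches it arbitrarily closely. The first two results combine a standard balance identity with standard statistical tools. The third is the main result and, to our knowledge, has no earlier quantum counterpart.

The paper is organized as follows. Section II presents the scheme and its precision limit. Section III applies them to the qubit thermometer of Ref. [9], and Sec. IV concludes. Proofs are given in the appendices.

## II. Calibration-free temperature readout scheme

We consider a $d$-level probe with a known Hamiltonian $H=\sum_iE_i|i\rangle\langle i|$, where $E_1\le\dots\le E_d$ and $\Delta\equiv E_d-E_1>0$. We set $k_B=\hbar=1$ and write $\rho_b=e^{-bH}/\mathrm{Tr}\,e^{-bH}$. One contact with a sample at inverse temperature $\beta$ acts on the probe as a quantum channel $\Lambda$. Our only assumption on this channel is
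$$\Lambda(\rho_\beta)=\rho_\beta. \tag{1}$$
We call a pair $(\beta,\Lambda)$ satisfying Eq. (1) *admissible*. The condition holds at every contact time for weak-coupling master equations of Davies type [22] and for thermal operations [23], which may be non-Markovian. The duration of the contact, the rates and the spectral density of the sample are all unknown.

### A. Thermodynamic inference and balance function

Place an energy threshold in a gap of $H$, of width $g>0$. It divides the levels into a lower set $\mathsf L$ and an upper set $\mathsf U$. Let $u_i$ be the probability that a probe prepared in $|i\rangle$ is found on the other side of the threshold after one contact. We assume that some $u_i$ is nonzero.

In equilibrium, no net population crosses the threshold. Equation (1) therefore gives
$$\sum_{i\in\mathsf L}u_ie^{-\beta E_i}=\sum_{i\in\mathsf U}u_ie^{-\beta E_i}. \tag{2}$$
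This identity does not require detailed balance. It suggests testing a trial inverse temperature $b$ with the *balance function*
$$\ell(b)\equiv\ln\frac{\sum_{i\in\mathsf L}u_ie^{-bE_i}}{\sum_{i\in\mathsf U}u_ie^{-bE_i}}. \tag{3}$$
The same $d$ measured probabilities give $\ell(b)$ for every $b$.

### B. Two-sided bounds on the temperature deviation

**Theorem 1.** For every real $b$, the sign of $\ell(b)$ is that of $b-\beta$, and
$$\frac{|\ell(b)|}{\Delta}\;\le\;|b-\beta|\;\le\;\frac{|\ell(b)|}{g}. \tag{4}$$
Neither constant can be improved. From any starting value $b_0$, the iteration $b_{k+1}=b_k-\ell(b_k)/\Delta$ approaches $\beta$ monotonically, with
$$|b_k-\beta|\le(1-g/\Delta)^k\,|b_0-\beta|. \tag{5}$$

The proof is in Appendix A. One may take for $b_0$ the inverse reference temperature $\beta_r$ of Ref. [9], for which $\rho_{\beta_r}$ has the probe's current mean energy. The corrected value $\beta_r-\ell(\beta_r)/\Delta$ then never overshoots, and it removes at least a fraction $g/\Delta$ of the error. This fraction depends on neither the contact time nor the coupling strength. It is at least $1/(d-1)$ if the threshold lies in the largest gap, and for a qubit a single step is exact.

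The scheme uses $d$ preparations, whereas Ref. [9] uses one. This cost cannot be avoided. Appendix A shows that, without ancillas, fewer input states than there are distinct energies generically leave a whole interval of temperatures undetermined, even with perfect tomography of the outputs.

### C. Temperature readout from finite data

In each round we draw a level uniformly at random, prepare it, apply one contact, and record whether the threshold was crossed. Let $c_i$ be the number of crossings from level $i$ in the first $n$ rounds. For an error probability $0<\alpha<1$, define
$$\kappa_i=\ln\frac{2d\sqrt{1+c_i}}{\alpha},\qquad c_i^\pm=\Big[\big(\sqrt{1+c_i}\pm\sqrt{\kappa_i}\big)_+^2-1\Big]_+, \tag{6}$$
where $x_+=\max(x,0)$.

Let $\beta_-$ be the zero of Eq. (3) with $u_i$ replaced by $c_i^+$ on $\mathsf L$ and by $c_i^-$ on $\mathsf U$. Let $\beta_+$ be the zero with the opposite replacement. If one of the sums vanishes, set the corresponding endpoint $\beta_\pm$ to $\pm\infty$.

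**Theorem 2.** Let round $k$ use a channel $\Lambda_k$ satisfying Eq. (1). This channel may depend arbitrarily on earlier rounds, but not on the level drawn in round $k$. Then
$$\Pr\big[\beta_-\le\beta\le\beta_+\ \text{for all }n\big]\ge1-\alpha. \tag{7}$$
For a fixed channel with some $u_i>0$, the width is $\beta_+-\beta_-=O\big(\sqrt{\ln n/n}\big)$ almost surely.

The interval thus tolerates timing jitter and drifting couplings, and the experiment may be stopped as soon as the interval is narrow enough. The proof in Appendix B uses the mixture-martingale method [24], which has recently been applied to state tomography [25].

### D. Ultimate precision of the readout

We now ask how well $\beta$ can be read out by any method. A *protocol* uses the same channel $\Lambda$ a total of $n$ times and returns a number $\hat\beta$. It may employ arbitrary ancillas, entangled inputs, intermediate operations and measurements. We write $\mathrm{MSE}_n=\mathbb E(\hat\beta-\beta)^2$.

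Let $\rho=\rho_\beta$ and $\dot\rho=\partial_\beta\rho_\beta$, and let $\Lambda^\dagger$ be the adjoint of $\Lambda$. For a Hermitian operator $X$ on the probe, define
$$\mathcal N_X=\Lambda^\dagger(X^2)-\Lambda^\dagger(X)^2\ge0,\qquad \nu(X)=\mathrm{Tr}\sqrt{\rho\,\mathcal N_X\,\rho},\qquad R(X)=\mathrm{Tr}\big[X\big(\dot\rho-\Lambda(\dot\rho)\big)\big]. \tag{8}$$
The operator $\mathcal N_X$ is the noise that the contact adds to $X$. The response $R(X)$ measures how strongly $X$ reveals a violation of Eq. (1) when the temperature is changed.

We call $\Lambda$ *regular* if $\mathcal N_X\neq0$ whenever $X$ is not a multiple of the identity. This property is generic. Since $\mathcal N_X$ is concave in $\Lambda$, any nonzero admixture of complete thermalization makes a channel regular. In particular, every channel with a positive definite Choi matrix is regular. For a regular channel we define the *calibration-free Fisher information*
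$$\boxed{\;\mathcal I(\beta,\Lambda)=\max_{X\not\propto\mathbb 1}\ \frac{\big(\mathrm{Tr}\,[X(\dot\rho-\Lambda(\dot\rho))]\big)^2}{\Big(\mathrm{Tr}\sqrt{\rho\,[\Lambda^\dagger(X^2)-\Lambda^\dagger(X)^2]\,\rho}\Big)^2}\;} \tag{9}$$
Because $\nu$ is convex, finding $\mathcal I^{-1/2}=\min\{\nu(X):R(X)=1\}$ is a convex problem whose size does not depend on $n$.

**Theorem 3.**

(a) Let $(\beta,\Lambda)$ be admissible with $\Lambda$ regular, and let $\mathcal O$ be any neighborhood of it in the set of admissible pairs. Every sequence of protocols satisfies
$$\liminf_{n\to\infty}\ \sup_{\mathcal O}\ n\,\mathrm{MSE}_n\ \ge\ \frac1{\mathcal I(\beta,\Lambda)}. \tag{10}$$

(b) For every $\epsilon>0$ there is a sequence of protocols, depending only on $H$ and $\epsilon$, such that
$$\limsup_{n\to\infty}\ \sup_{\mathcal C}\ n\,\mathcal I\,\mathrm{MSE}_n\ \le\ 1+\epsilon \tag{11}$$
for every compact set $\mathcal C$ of admissible pairs with regular channels.

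(c) Suppose that $H$ is nondegenerate and that $\Lambda$ is covariant, meaning that it commutes with the free evolution generated by $H$. Write $p_i=\langle i|\rho|i\rangle$ and $P(j|i)=\langle j|\Lambda(|i\rangle\langle i|)|j\rangle$. Then
$$\mathcal I=\max_{f}\frac{\mathrm{Cov}_p(E,\,f-Pf)^2}{\big(\sum_ip_i\sqrt{v_i(f)}\big)^2}, \tag{12}$$
where $f$ is a nonconstant real function of the level, and $(Pf)_i$ and $v_i(f)$ are its mean and variance under $P(\cdot|i)$. Part (a) remains true if $\mathcal O$ contains only covariant channels. On such channels, part (b) is achieved by preparing and measuring energy levels.

Appendices C–E contain the proof. Since $\mathcal I$ is continuous, parts (a) and (b) identify $1/(n\mathcal I)$ as the exact local minimax error. The corresponding information about $T=1/\beta$ is $\mathcal I/T^4$.

Several remarks are in order. (i) Equation (10) requires no unbiasedness. For locally unbiased estimators, the same proof gives $\mathrm{Var}\,\hat\beta\ge1/(n\mathcal I)$ at every $n$. (ii) For complete thermalization, $\mathcal N_X=\mathrm{Var}_\rho(X)\mathbb 1$, and Eq. (9) reduces to the thermal QFI $\mathrm{Var}_\rho(H)$. (iii) Davies dynamics and thermal operations are covariant. For these contacts and a nondegenerate probe, part (c) shows that coherence, entanglement and coherent control between contacts give no asymptotic advantage without calibration. (iv) If the input levels were drawn from $p$, as in a stationary Markov chain [21], the denominator of Eq. (12) would be the larger quantity $\sum_ip_iv_i$. The optimal protocol instead draws level $i$ with probability proportional to $p_i\sqrt{v_i}$, which is Neyman's allocation [26].

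## III. Example: Qubit-based quantum thermometer

### A. Model

We take the thermometer of Ref. [9], with $H=\omega\sigma_z/2$ and
$$\partial_t\rho=-i[H,\rho]+\gamma\bar n\,\mathcal D[\sigma_+]\rho+\gamma(\bar n+1)\mathcal D[\sigma_-]\rho+\gamma_0\mathcal D[\sigma_z]\rho. \tag{13}$$
Here $\bar n=(e^{\beta\omega}-1)^{-1}$ and $\mathcal D[J]\rho=J\rho J^\dagger-\{J^\dagger J,\rho\}/2$. We label the ground and excited levels by $0$ and $1$, and set $p=(1+e^{\beta\omega})^{-1}$ and $\eta=e^{-\gamma(2\bar n+1)t}$. The excited population $q$ and the coherence evolve as
$$q(t)=p+\eta\,[q(0)-p],\qquad \chi\equiv\frac{|\rho_{01}(t)|^2}{|\rho_{01}(0)|^2}=\eta\,e^{-4\gamma_0t}. \tag{14}$$
The crossing probabilities are $u_0=p(1-\eta)$ and $u_1=(1-p)(1-\eta)$. The channel is covariant. It is also regular for $t>0$, because $(1-u_0)(1-u_1)=\eta+u_0u_1>\chi$ makes its Choi matrix positive definite.

### B. Fisher information characteristics

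In Eq. (12) we may take $f=(0,1)$, so that $v_i=u_i(1-u_i)$. With $\phi=(1-p)u_0=pu_1$, the numerator is $\omega^2\phi^2$, and we obtain
$$\mathcal I=\frac{\omega^2}{\Big(\sqrt{1/u_0-1}+\sqrt{1/u_1-1}\Big)^2}. \tag{15}$$
This limit applies even to an experimenter who knows that Eq. (13) is the correct model, provided that $\gamma$ and $\gamma_0>0$ are unknown (Appendix E).

Equation (15) does not depend on $\gamma_0$. It increases strictly with $t$ towards the thermal value $\omega^2p(1-p)$. The transient excess over the thermal QFI, and its enhancement by coherence [3–5,9], therefore cannot be exploited in this model without knowledge of the rates.

Short contacts remain useful when time is the resource. As $t\to0$,
$$\mathcal I/t\to\gamma\,\omega^2\,\bar n(\bar n+1)\tanh(\beta\omega/4). \tag{16}$$
For Eq. (13), the optimal calibrated rate of Ref. [6] is $\gamma\omega^2\bar n(\bar n+1)^2$. The variance penalty for not knowing the rates is thus the factor $(\bar n+1)\coth(\beta\omega/4)$. It diverges at high temperature and tends to one at low temperature.

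### C. Assessing the readout scheme

#### 1. Using two initial populations

Theorem 1 gives the familiar ratio rule $\beta=\omega^{-1}\ln(u_1/u_0)$ at every $t>0$. If level $i$ is prepared $n_i$ times, the readout based on observed frequencies has asymptotic variance $\omega^{-2}\sum_i(1/u_i-1)/n_i$. Choosing $n_i\propto\sqrt{1/u_i-1}$ gives exactly $1/(n\mathcal I)$. The ratio rule with this allocation is therefore optimal among all quantum protocols. An equal split loses at most a factor of two.

#### 2. Using one coherent initial state

The scheme of Ref. [9] can also be improved with a single preparation. Given $\rho(0)$ with nonzero coherence and $\rho(t)$, define
$$p_*=\frac{q(t)-\chi\,q(0)}{1-\chi},\qquad \beta_*=\frac1\omega\ln\frac{1-p_*}{p_*}. \tag{17}$$
Equation (14) gives
$$p_*-p=\frac{\eta-\chi}{1-\chi}\,[q(0)-p],\qquad 0\le\frac{\eta-\chi}{1-\chi}\le\eta. \tag{18}$$
Hence $\beta_*$ always lies between the reference value $\beta_r$ and the true value $\beta$. For $\gamma_0=0$, the case shown in Figs. 3–5 of Ref. [9], it equals $\beta$ at every $t>0$.

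No correction based on these two states can go further without a risk of overshooting. Indeed, whenever $\beta_*>0$, the model with inverse temperature $\beta_*$, $\eta=\chi$ and $\gamma_0=0$ produces the same pair of states. Coherence serves here to calibrate the relaxation rate, and it does so only to the extent that the dephasing is known.

#### 3. Comparing the iterative strategies

For an incoherent qubit, the first error function of Ref. [9] reduces to $|T_r-T|$, where $T_r=1/\beta_r$. In the cooling regime, the iteration proposed there maps a guess $T'$ to $T_r-|T_r-T'|$. Any guess below the true temperature is returned unchanged at all times, even after thermalization. The iteration of Theorem 1 is exact for this probe after one step, from any guess.

## IV. Discussion and conclusion

We have shown that the invariance of the Gibbs state is enough for a complete temperature readout at finite time. It provides computable two-sided error functions, a convergent correction and a confidence interval that tolerates drift. It also fixes the best possible precision, Eq. (9), which can be approached without knowing the temperature or the dynamics beforehand.

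The results have definite limits. We assume a known Hamiltonian and ideal preparations and measurements. If Eq. (1) holds only approximately, as at strong coupling, the zero of $\ell$ is displaced from $\beta$ by at most $|\ell(\beta)|/g$. Theorem 3 concerns regular channels, its attainability statement is asymptotic, and for noncovariant contacts our protocol uses entangled blocks of probes. Additional knowledge, such as detailed balance between individual levels for $d\ge3$, may allow a smaller error than $1/(n\mathcal I)$.

## Appendix A: Bounds on the temperature deviation

Let $\Pi$ project onto the upper levels. With $p_i=\langle i|\rho_\beta|i\rangle$, Eq. (1) gives
$$0=\mathrm{Tr}\big[\Pi\big(\Lambda(\rho_\beta)-\rho_\beta\big)\big]=\sum_{\mathsf L}p_iu_i-\sum_{\mathsf U}p_iu_i,$$
which is Eq. (2). Since some $u_i>0$, both sums are positive and $\ell(\beta)=0$. Differentiating Eq. (3) yields
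$$\ell'(b)=\langle E\rangle_{\mathsf U}-\langle E\rangle_{\mathsf L}\in[g,\Delta], \tag{A1}$$
where each average is taken with weights proportional to $u_ie^{-bE_i}$.

By the mean value theorem, $\ell(b)=\lambda\,(b-\beta)$ for some $\lambda\in[g,\Delta]$. This proves Eq. (4). It also gives $b_{k+1}-\beta=(1-\lambda/\Delta)(b_k-\beta)$, which proves monotonicity and Eq. (5). A channel that thermalizes only one pair of levels $i\in\mathsf L$, $j\in\mathsf U$ has $\ell(b)=(E_j-E_i)(b-\beta)$. Choosing the closest or the most distant pair saturates either side of Eq. (4).

We next show that several preparations are needed. Suppose that only $r$ input states are used, where $r$ is smaller than the number $D$ of distinct energies. A nonzero sum of $D$ real exponentials has at most $D-1$ real zeros, so any $D$ distinct Gibbs states are linearly independent. The span of the inputs therefore contains $\rho_\beta$ for at most $r$ values of $\beta$.

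For any other $\beta$, choose a Hermitian $G$ that is orthogonal to all the inputs and has $\mathrm{Tr}[G\rho_\beta]=1$. Let $\Lambda$ satisfy Eq. (1) and have a positive definite Choi matrix. Define
$$\Lambda_b(\cdot)=\Lambda(\cdot)+\frac{\mathrm{Tr}[G\,\cdot\,]}{\mathrm{Tr}[G\rho_b]}\,\big(\rho_b-\Lambda(\rho_b)\big). \tag{A2}$$
This map preserves trace and Hermiticity, and it tends to $\Lambda$ as $b\to\beta$. It is thus a channel for all $b$ near $\beta$. It fixes $\rho_b$ and agrees with $\Lambda$ on every input, so the data cannot distinguish $b$ from $\beta$.

## Appendix B: Confidence interval for finite data

Let $u_i^{(k)}$ be the crossing probabilities of $\Lambda_k$, and set $\mu_i=d^{-1}\sum_{k\le n}u_i^{(k)}$. Equation (2) is linear in the $u_i$ and holds in each round, so it also holds for the weights $\mu_i$.

Fix $i$ and drop the index. Given the past and $\Lambda_k$, the count $c$ increases by one in round $k$ with probability $u^{(k)}/d$. Since $1+x\le e^x$, the process $r^{c}e^{-(r-1)\mu}$ is a nonnegative supermartingale for every $r>0$. So is its average over $r$,
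$$\int_0^\infty r^{c}e^{-(r-1)\mu}\,e^{-r}dr=\frac{e^{\mu}\,c!}{(1+\mu)^{c+1}}, \tag{B1}$$
which starts at $1$. Ville's inequality states that such a process ever reaches a level $x$ with probability at most $1/x$. By a union bound, with probability at least $1-\alpha$ the quantity (B1) stays below $d/\alpha$ for all $n$ and all $i$.

On this event, put $M=1+c$ and $y=1+\mu$. Stirling's bound $c!\ge\sqrt{2\pi/M}\,M^Me^{-M}$ gives
$$y-M-M\ln\frac yM\le\ln\frac{e\,d\sqrt M}{\sqrt{2\pi}\,\alpha}\le\kappa.$$
Since $\ln z\le2(\sqrt z-1)$, the left side is at least $(\sqrt y-\sqrt M)^2$. Hence $c_i^-\le\mu_i\le c_i^+$ for all $i$ and $n$.

It follows that $\sum_{\mathsf L}c_i^+e^{-\beta E_i}\ge\sum_{\mathsf U}c_i^-e^{-\beta E_i}$. The balance function defining $\beta_-$ is therefore nonnegative at $\beta$. It is increasing by Eq. (A1), so $\beta_-\le\beta$. The bound $\beta\le\beta_+$ follows in the same way.

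For a fixed channel, $c_i/n\to u_i/d$ almost surely, and $|c_i^\pm-c_i|=O(\sqrt{n\ln n})$. Near these limiting weights both sums in Eq. (3) are positive and $\ell'\ge g$. The zero is thus a Lipschitz function of the weights, which gives the stated width.

## Appendix C: Lower bound on the mean squared error

We construct a curve of admissible pairs along which the channel changes as slowly as possible, and then apply the purification method of Refs. [18,19].

Let $V$ be a Stinespring isometry, so that $\Lambda(\cdot)=\mathrm{Tr}_{\rm env}[V\cdot V^\dagger]$, and set $Q=\mathbb 1-VV^\dagger$. We write $X$ also for $X\otimes\mathbb 1_{\rm env}$. Then
$$\mathcal N_X=V^\dagger XQXV,\qquad \nu(X)=\|QXV\rho\|_1. \tag{C1}$$
Both $R$ and $\nu$ are unchanged when a multiple of the identity is added to $X$. For regular $\Lambda$, $\nu$ is a norm on traceless Hermitian operators. By compactness of the unit sphere, regularity is an open condition, the maximum in Eq. (9) exists, and $\mathcal I$ is continuous.

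A regular channel has some $u_i>0$. Otherwise $0\le\Lambda^\dagger(\Pi)\le\mathbb 1$ would have the same diagonal as $\Pi$, which forces $\Lambda^\dagger(\Pi)=\Pi$ and $\mathcal N_\Pi=0$. For an admissible pair, $R(\Pi)=-\ell'(\beta)\sum_{\mathsf L}p_iu_i\ne0$, so $\mathcal I>0$.

*Least favorable direction.* By Eqs. (9) and (C1), the real-linear functional $QXV\rho\mapsto R(X)$ is well defined and has norm $\sqrt{\mathcal I}$ with respect to the trace norm. By the Hahn–Banach theorem, and the duality of the trace and operator norms, there is an operator $W'$ with
$$\|W'\|_\infty\le\sqrt{\mathcal I},\qquad \mathrm{Re}\,\mathrm{Tr}[W'^\dagger QXV\rho]=R(X)\quad\text{for all }X.$$
For an isometry $U$, put $Q_U=\mathbb 1-UU^\dagger$ and define the real-linear map
$$\mathcal K_{U,b}(Z)=\mathrm{Tr}_{\rm env}\big[Q_UZ\rho_bU^\dagger+\mathrm{H.c.}\big].$$
Its values are traceless and Hermitian, and $\mathrm{Tr}[X\mathcal K_{V,\beta}(Z)]=2\,\mathrm{Re}\,\mathrm{Tr}[Z^\dagger QXV\rho]$. Therefore $W=QW'/2$ satisfies
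$$V^\dagger W=0,\qquad 4\|W\|_\infty^2\le\mathcal I,\qquad \mathcal K_{V,\beta}(W)=\dot\rho-\Lambda(\dot\rho). \tag{C2}$$

*An admissible curve.* A traceless Hermitian $X$ orthogonal to the range of $\mathcal K_{V,\beta}$ has $QXV\rho=0$, and so vanishes by regularity. Thus $\mathcal K_{U,b}$ maps onto the traceless Hermitian operators for $(U,b)$ near $(V,\beta)$, and it has a smooth right inverse $\mathcal K^+_{U,b}$ there. Let $\Lambda_U$ be the channel of $U$, and define
$$F(U,b)=Q_U\Big[W+\mathcal K^+_{U,b}\big(\dot\rho_b-\Lambda_U(\dot\rho_b)-\mathcal K_{U,b}(W)\big)\Big]. \tag{C3}$$
Since $U^\dagger F=0$, this smooth vector field is tangent to the manifold of isometries. The equation $\dot V_s=F(V_s,\beta+s)$ with $V_0=V$ therefore has an isometric solution for small $|s|$, and $\dot V_0=W$ by Eq. (C2).

Write $\Lambda_s=\Lambda_{V_s}$. By construction,
$$\frac d{ds}\big[\Lambda_s(\rho_{\beta+s})-\rho_{\beta+s}\big]=\mathcal K_{V_s,\beta+s}(F)+\Lambda_s(\dot\rho_{\beta+s})-\dot\rho_{\beta+s}=0.$$
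Every pair $(\beta+s,\Lambda_s)$ is thus admissible, and $V_s^\dagger\dot V_s=0$ along the whole curve.

*Bound for all protocols.* Purify the protocol and defer its measurements. The final state $|\psi_s\rangle$ is obtained from a fixed vector by $n$ applications of $V_s$, separated by isometries that do not depend on $s$. Its derivative is a sum of $n$ terms, each containing one factor $\dot V_s$.

These terms are mutually orthogonal. In the inner product of two of them, the operations after the later derivative cancel and leave a factor $V_s^\dagger\dot V_s=0$ or its adjoint. The Fisher information $F_s$ of any final measurement therefore obeys [27]
$$F_s\le4\langle\dot\psi_s|\dot\psi_s\rangle\le4n\|\dot V_s\|_\infty^2. \tag{C4}$$
At $s=0$ this is at most $n\mathcal I$, which gives the bound for locally unbiased estimators.

For general estimators we use the van Trees inequality [28]. It states that, for a smooth prior density $w$ vanishing at the ends of its interval, the prior-averaged mean squared error is at least $\big(\int wF_s+\int w'^2/w\big)^{-1}$. We take
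$$w_a(s)=\frac1a\cos^2\frac{\pi s}{2a}\quad(|s|\le a),\qquad \int\frac{w_a'^2}{w_a}\,ds=\frac{\pi^2}{a^2}. \tag{C5}$$
This gives
$$\sup_{|s|\le a}\mathrm{MSE}_n\ge\Big(4n\max_{|s|\le a}\|\dot V_s\|_\infty^2+\frac{\pi^2}{a^2}\Big)^{-1}. \tag{C6}$$
For small $a$ the curve lies in $\mathcal O$. Letting $n\to\infty$ and then $a\to0$ proves Theorem 3(a).

## Appendix D: A protocol attaining the bound

We first construct an experiment that estimates $\mathrm{Tr}[X\Lambda(\rho)]$ without bias for every channel, and with nearly minimal variance at a chosen channel $\Lambda_0$.

**Lemma.** Fix a channel $\Lambda_0$, a state $\rho$, a Hermitian $X$ with $\|X\|_\infty=1$, and $0<\varepsilon<1$. Let $\nu=\nu(X)>0$ be computed from $\Lambda_0$ and $\rho$. For every $m$ there is an experiment with $m$ parallel contacts whose outcome has mean $m\,\mathrm{Tr}[X\Lambda(\rho)]$ under every channel $\Lambda$. Under $\Lambda_0$, its variance is at most
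$$\frac{m\,\nu^2}{(1-\varepsilon)^2}+\frac{\pi^2d^2}{\varepsilon^4}. \tag{D1}$$

*Proof.* Let $V$, $Q$ and $\mathcal N=\mathcal N_X$ refer to $\Lambda_0$. Set $Y=\Lambda_0^\dagger(X)$ and $C=i[Y,\rho]$, and define
$$\sigma=(1-\varepsilon)\frac{\sqrt{\rho\mathcal N\rho}}{\nu}+\varepsilon\frac{\mathbb 1}{d},\qquad \sigma_\theta=\sigma+\theta C,\qquad |\theta|\le a\equiv\frac{\varepsilon^2}{2d}.$$
The operator $C$ is Hermitian and traceless, with $\|C\|_\infty\le2$. Hence $\sigma_\theta$ is a state with $\sigma_\theta\ge(1-\varepsilon)\sigma>0$, and
$$\mathrm{Tr}[\mathcal N\rho\,\sigma_\theta^{-1}\rho]\le\frac{\mathrm{Tr}[\rho\mathcal N\rho\,\sigma^{-1}]}{1-\varepsilon}\le\frac{\nu^2}{(1-\varepsilon)^2}. \tag{D2}$$
With $w=w_a$ from Eq. (C5), introduce the Hermitian operators
$$\Sigma=\int w\,\sigma_\theta^{\otimes m}d\theta,\qquad T_k=\int w\,\sigma_\theta^{\otimes(k-1)}\otimes\rho\otimes\sigma_\theta^{\otimes(m-k)}d\theta,\qquad K=\int w'\sigma_\theta^{\otimes m}d\theta.$$
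A subscript $k$ on $X$, $Y$, $Q$ or $\mathcal N$ denotes action on the $k$th factor. Let $G=\sum_kY_kT_k$ and $G_{\rm H}=(G+G^\dagger)/2$. Integration by parts gives
$$G-G^\dagger=\sum_k[Y_k,T_k]=-i\int w\,\partial_\theta\sigma_\theta^{\otimes m}d\theta=iK. \tag{D3}$$

We identify matrices $M$ with vectors $|M\rangle\!\rangle$ of the probes and an ancilla, so that $(A\otimes B^{\mathsf T})|M\rangle\!\rangle=|AMB\rangle\!\rangle$. The experiment prepares $|\Sigma^{1/2}\rangle\!\rangle$, applies one contact to each probe, and measures
$$O=\sum_kX_k\otimes\big(\Sigma^{-1/2}T_k\Sigma^{-1/2}\big)^{\mathsf T}-\mathbb 1\otimes\big(\Sigma^{-1/2}G_{\rm H}\Sigma^{-1/2}\big)^{\mathsf T}+\mathrm{Tr}\,G_{\rm H}. \tag{D4}$$
Under any channel $\Lambda$, the means of the last two terms cancel. The first term has mean $\sum_k\mathrm{Tr}[\Lambda^\dagger(X)_kT_k]=m\,\mathrm{Tr}[X\Lambda(\rho)]$, as required.

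Under $\Lambda_0$ this mean equals $\mathrm{Tr}\,G_{\rm H}$. Using $XV=VY+QXV$ and Eq. (D3), we find
$$(O-\mathrm{Tr}\,G_{\rm H})V^{\otimes m}|\Sigma^{1/2}\rangle\!\rangle=\sum_kQ_kX_kV^{\otimes m}|T_k\Sigma^{-1/2}\rangle\!\rangle+\frac i2V^{\otimes m}|K\Sigma^{-1/2}\rangle\!\rangle.$$
The $m+1$ vectors on the right are mutually orthogonal because $QV=0$. Hence
$$\mathrm{Var}\,O=\sum_k\mathrm{Tr}[\mathcal N_kT_k\Sigma^{-1}T_k]+\tfrac14\mathrm{Tr}[K\Sigma^{-1}K]. \tag{D5}$$

We now use the operator Schwarz inequality [29], which states that $(\int A)(\int S)^{-1}(\int A)^\dagger\le\int AS^{-1}A^\dagger$ for positive definite $S$. We take $S=w\,\sigma_\theta^{\otimes m}$, and for $A$ the integrand of $T_k$ or of $K$. Each term of the sum in Eq. (D5) is then at most $\int w\,\mathrm{Tr}[\mathcal N\rho\sigma_\theta^{-1}\rho]\,d\theta$. The last term is at most $\frac14\int w'^2/w=\pi^2/(4a^2)$. Together with Eq. (D2), this proves Eq. (D1). ∎

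The average over $\theta$ is what makes the contribution of the commutator $[Y,\rho]$ independent of $m$. We now remove the dependence on prior knowledge by the usual two-stage method [30].

*First stage.* Spend $n_0=\lceil n^{2/3}\rceil$ contacts on process tomography with a fixed informationally complete set of inputs and measurements. Let $\tilde\Lambda$ be a channel closest in diamond norm to the linear-inversion estimate, and let $\tilde b$ be the zero of its balance function. A tilde denotes evaluation of Eqs. (8) and (9) at $(\tilde b,\tilde\Lambda)$. Choose a traceless maximizer $X$ of $\tilde R^2/\tilde\nu^2$ with $\|X\|_\infty=1$, and set $m=\lceil\pi^2d^2/(\varepsilon^5\tilde\nu^2)\rceil$.

*Second stage.* Repeat the experiment of the Lemma $\lfloor(n-n_0)/m\rfloor$ times, with $\Lambda_0=\tilde\Lambda$ and $\rho=\rho_{\tilde b}$. Let $\bar o$ be the average outcome divided by $m$. Return
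$$\hat\beta=\tilde b+\frac{\bar o-\mathrm{Tr}[X\rho_{\tilde b}]}{\tilde R(X)}, \tag{D6}$$
truncated to $[-n,n]$. If any step is undefined, return $0$.

*Error analysis.* All estimates below are uniform on $\mathcal C$. Put $\delta=n^{-3/10}$. By Hoeffding's inequality, $\|\tilde\Lambda-\Lambda\|_\diamond\le\delta$ except with probability $O(e^{-cn^{1/15}})$, for some $c>0$. Because of the truncation, the exceptional event contributes $o(1/n)$ to the mean squared error. For large $n$, the truncation does not increase the error on the remaining event.

On that event, the balance function of $\tilde\Lambda$ is $O(\delta)$ at $\beta$, so Eq. (A1) gives $|\tilde b-\beta|=O(\delta)$. For large $n$, continuity and compactness show that $\tilde\Lambda$ is regular, that $\tilde\nu$ and $|\tilde R|$ are bounded away from zero, and that $\tilde{\mathcal I}=\mathcal I+o(1)$. In particular $m$ is bounded. So is $\|O\|_\infty$, since $\Sigma\ge[\varepsilon(1-\varepsilon)/d]^m\,\mathbb 1$.

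Condition on the first stage, and let $h(b)=\mathrm{Tr}[X(\Lambda(\rho_b)-\rho_b)]$. We have $h(\beta)=0$ and $h'(\beta)=-R(X)=-\tilde R(X)+O(\delta)$. The bias of Eq. (D6) is therefore
$$\tilde b-\beta+h(\tilde b)/\tilde R(X)=O(\delta^2)=o(n^{-1/2}).$$
The variances of $O$ under $\Lambda$ and $\tilde\Lambda$ differ by $O(\delta)$. By Eq. (D1) and the choice of $m$, the variance of Eq. (D6) is at most
$$\frac{\tilde\nu^2}{n\tilde R^2}\Big[\frac1{(1-\varepsilon)^2}+\varepsilon+o(1)\Big]=\frac1{n\mathcal I}\Big[\frac1{(1-\varepsilon)^2}+\varepsilon+o(1)\Big].$$
Taking $\varepsilon$ small enough proves Theorem 3(b).

## Appendix E: Covariant contacts and the qubit thermometer

For covariant $\Lambda$, both $R$ and $\nu$ are invariant under $X\mapsto e^{iH\tau}Xe^{-iH\tau}$. Averaging $X$ over $\tau$ preserves $R$ and, by convexity, does not increase $\nu$. For nondegenerate $H$ we may therefore take $X=\sum_jf_j|j\rangle\langle j|$. Covariance then makes $\Lambda^\dagger(X)$ and $\Lambda^\dagger(X^2)$ diagonal, so $\mathcal N_X=\sum_iv_i(f)|i\rangle\langle i|$. Since $R(X)=-\mathrm{Cov}_p(E,f-Pf)$, Eq. (12) follows.

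To restrict the lower bound to covariant channels, average the channels $\Lambda_s$ of Appendix C over time translations. The averaged channels are covariant, fix $\rho_{\beta+s}$, and tend to $\Lambda$ as $s\to0$. Each can be simulated by one use of $\Lambda_s$ between a random free evolution and its inverse. Equation (C6) therefore holds for them as well.

For attainability, the first stage of Appendix D needs only the observed transition frequencies $\tilde P$ and a normalized maximizer $f$ of Eq. (12). The Lemma is replaced by the following single-contact experiment. Draw level $i$ with probability
$$\sigma_i=(1-\varepsilon)\,\tilde p_i\sqrt{\tilde v_i}/\tilde\nu+\varepsilon/d,$$
observe the final level $j$, and record
$$o=\frac{\tilde p_i}{\sigma_i}\big[f_j-(\tilde Pf)_i\big]+\sum_l\tilde p_l(\tilde Pf)_l.$$
Its mean is $\sum_i\tilde p_i(Pf)_i$ for every $P$. Its variance under $\tilde P$ is $\sum_i\tilde p_i^2\tilde v_i/\sigma_i\le\tilde\nu^2/(1-\varepsilon)$. The error analysis is unchanged, which completes the proof of Theorem 3(c).

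Finally, we show that Eq. (15) is also the limit within the model (13). Up to the known free evolution, the channel has the isometry
$$V|0\rangle=\sqrt{1-u_0}\,|0\rangle|e_0\rangle+\sqrt{u_0}\,|1\rangle|e_+\rangle,\qquad V|1\rangle=\sqrt{1-u_1}\,|1\rangle|e_1\rangle+\sqrt{u_1}\,|0\rangle|e_-\rangle.$$
The environment vectors are orthonormal, except that $\langle e_1|e_0\rangle=\sqrt{\chi/[(1-u_0)(1-u_1)]}$. Keep these vectors fixed and vary
$$u_0(s)=u_0-s\sqrt{\mathcal I\,u_0(1-u_0)},\qquad u_1(s)=u_0(s)\,e^{(\beta+s)\omega}.$$
Then $V_s^\dagger\dot V_s=0$, and $4\dot V_s^\dagger\dot V_s$ is diagonal with entries $\dot u_i^2/[u_i(1-u_i)]$. By Eq. (15), both entries equal $\mathcal I$ at $s=0$.

As $\beta$, $\gamma$ and $\gamma_0$ range over positive values, the model fills the open set defined by $0<u_0<u_1$ and $0<\chi<1-u_0-u_1$. The curve therefore stays within the model for small $|s|$, and Eq. (C6) gives the claim.
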